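\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bv}{\bar v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[The number of real eigenvalues of a matrix product]{How is the number of real eigenvalues of a product of truncated orthogonal matrices distributed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

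\begin{abstract}
Forrester, Ipsen and Kumar expressed the generating function for the number of real eigenvalues of a product of $m$ truncated Haar orthogonal matrices as a determinant. We show that the underlying matrix is totally positive and substochastic, so that the number of real eigenvalues is an affine image of a sum of independent Bernoulli variables. This answers a question of Forrester. We then let the dimension $N$ grow, with $m$ and the truncations depending on $N$ in an arbitrary way; Gaussian factors are included. We give necessary and sufficient conditions for a central limit theorem, for the conjectured variance to mean ratio $2-\sqrt2$, and for the whole spectrum to be real with high probability. We also find, in every regime, the leading exponential order of the probability that no eigenvalue is real.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a determinantal point process with Hermitian kernel, the number of points in a region is a sum of independent Bernoulli variables, and most limit theorems for such counts rest on this fact. The eigenvalues of the solvable ensembles of real asymmetric matrices form Pfaffian point processes instead, and for these there is no general statement of this kind.

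We consider the product of independent $N\times N$ matrices
\begin{equation}\label{Pm}
P_m=X_1X_2\cdots X_m,\qquad N\ge2,
\end{equation}
where $X_i$ is a corner of a Haar distributed element of $O(N+L_i)$, $L_i\ge1$. We also allow $L_i=\infty$, meaning that $X_i$ has independent standard Gaussian entries. Let $\cE$ be the number of real eigenvalues of $P_m$, let $k_0\in\{0,1\}$ be the parity of $N$, and put
\[
p_{N,k}=\Pr(\cE=k),\qquad Z_N(z)=\sum_{j\ge0}p_{N,k_0+2j}\,z^j,\qquad \mu=\E\,\cE .
\]
Building on \cite{KSZ10,IK14,FI16}, Forrester, Ipsen and Kumar \cite{FIK} wrote $Z_N$ as a determinant of Meijer $G$-functions. For fixed $m$ and equal $L_i$ proportional to $N$, they made conjectures about $\mu$ and the density of real eigenvalues, and conjectured that
\begin{equation}\label{conj}
\frac{\cE-\mu}{\sqrt{(2-\sqrt2)\mu}}\ \stackrel{d}{\longrightarrow}\ \mathcal N(0,1).
\end{equation}
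They also suggested that $\log p_{N,0}$ is of order $\sqrt N$ for a single truncation.

The mean and density were found by Little, Mezzadri and Simm \cite{LMS22}, who also obtained the mean for fixed $m$ and fixed equal $L_i$. FitzGerald and Simm \cite{FS21} proved \eqref{conj} for a fixed number of Gaussian factors and even $N$. They indicated, without giving details, that their method carries over to the regime of the conjecture. Akemann and Byun \cite{AB22} computed the mean and variance for Gaussian factors with $m$ proportional to $N$. For fixed $N$ it is known that $p_{N,N}\to1$ as $m\to\infty$ \cite{Fo14,FK18}. The decay of $p_{N,0}$ is known for one Gaussian matrix \cite{KPTTZ16} and for $m=L_1=1$ \cite{PS18,GP19}.

These last two results use the fact that for $m=1$ the matrix in the determinant can be made symmetric. The zeros of $Z_N$ are then real, which yields a local central limit theorem \cite{BF23}. The symmetry is lost for $m\ge2$. Forrester \cite[\S4]{Fo23} observed that the zeros nevertheless remain real in small examples, and asked for the mechanism.

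In Section~\ref{s2} we show that the mechanism is total positivity. Theorem~\ref{thmTP} states that the zeros of $Z_N$ are negative and simple for all values of the parameters. The matrix involved is the transition matrix of a killed Markov chain, and in Section~\ref{s3} we use this chain to find its asymptotic spectrum, with no restriction on how $m$ and the $L_i$ depend on $N$. Section~\ref{s4} contains the consequences. The regimes are distinguished by just two numbers,
\begin{equation}\label{LV}
L=\sum_{i=1}^mL_i,\qquad V_N=\frac1{2N}\sum_{i=1}^m\frac{L_i}{N+L_i},
\end{equation}
where $L_i/(N+L_i)=1$ if $L_i=\infty$. As $N\to\infty$ we prove the following.
\begin{itemize}
\item The limit law \eqref{conj} holds if and only if $L\to\infty$ and $V_N\to0$.
\item Let $\Theta_N=Ne^{-V_N/4}(1+V_N)^{-3/2}$. Then $\cE$ is asymptotically normal if and only if $\Theta_N\to\infty$, and $p_{N,N}\to1$ if and only if $\Theta_N\to0$. In between, the number of complex conjugate pairs is asymptotically Poisson.
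\item The quantity $\log p_{N,k_0}$ has an explicit asymptotic equivalent in all cases. For instance, for Gaussian factors and any $m=m(N)$,
\begin{equation}\label{ginhole}
-\log p_{N,k_0}\sim\zeta(\tfrac32)\sqrt{\frac{mN}{2\pi}}+\frac{m\log N}{16}.
\end{equation}
\end{itemize}
The only input from random matrix theory is the determinant formula of \cite{FIK}.

\section{The generating function}\label{s2}

\subsection{A probabilistic form of the determinant}

For $a>0$ let $Y_a=\half\sum_{i=1}^m\log\Xi_i$, where the $\Xi_i$ are independent, with law $\mathrm{Beta}(a/2,L_i/2)$ if $L_i<\infty$ and $\mathrm{Gamma}(a/2)$ if $L_i=\infty$. Then
\begin{equation}\label{W}
\E e^{sY_a}=\frac{W(a+s)}{W(a)},\qquad W(a)=\prod_{i=1}^m\frac{\Gamma(a/2)}{\Gamma((a+L_i)/2)},
\end{equation}
where denominators with $L_i=\infty$ are omitted. The density of $Y_a$ has the form
\begin{equation}\label{fa}
f_a(y)=e^{ay}f(y)/W(a),
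\end{equation}
with $f$ positive on an open interval $J$ and zero outside it. These variables play a role similar to that of Kostlan's independent moduli for complex Gaussian matrices \cite{Ko92}.

We set $Y_0=-\infty$ and use a prime for an independent copy. Define
\begin{equation}\label{M}
F(a,b)=\Pr(Y_a<Y_b'),\qquad M(a,b)=F(a,b+1)-F(a,b-1).
\end{equation}
Let $A_N=\{k_0+1,k_0+3,\dots,N-1\}$, a set of $n=\lfloor N/2\rfloor$ \emph{sites}, and let $M_N=[M(a,b)]_{a,b\in A_N}$.

We use the following form of \cite[Theorem 3.3 and the determinants opening \S3.3]{FIK}. It holds for all finite $L_i\ge1$; see \cite[Remark 2.2]{FIK} for $L_i<N$. Let
\[
w(x)=\int_{(-1,1)^m}\delta(x-x_1\cdots x_m)\prod_{i=1}^m\Big(\frac{L_i}{2B(L_i/2,1/2)}\Big)^{1/2}(1-x_i^2)^{L_i/2-1}\dd x_i ,
\]
let $\alpha_{j,k}=\iint w(x)w(y)x^{j-1}y^{k-1}\sgn(y-x)\dd x\dd y$, and let
\[
b_{jk}=(z-1)\Big(\alpha_{2j-1,2k}-\alpha_{2j-1,2k-2}\prod_{i=1}^m\frac{2k-2}{L_i+2k-2}\Big)+\delta_{jk}\prod_{i=1}^m\frac{L_i!\,(2j-2)!}{(L_i+2j-2)!},
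\]
the subtracted term being absent for $k=1$. For even $N$, the polynomial $Z_N(z)$ is a constant multiple of $\det[b_{jk}]_{j,k\le n}$. For odd $N$ it is a constant multiple of the determinant of $[b_{jk}]_{j\le n+1,\,k\le n}$ bordered by the column $[\int x^{2j-2}w(x)\dd x]_{j\le n+1}$.

\begin{proposition}\label{propdet}
For all values of the parameters, $Z_N(z)=\det(I+(z-1)M_N)$.
\end{proposition}

\begin{proof}
Suppose first that all $L_i$ are finite, and put $\omega(a)=\int|x|^{a-1}w(x)\dd x$. Then $|x|^{a-1}w(x)/\omega(a)$ is the density of $\pm e^{Y_a}$ with a fair sign. The beta integral and the duplication formula give
\[
\frac{\omega(a+2)}{\omega(a)}=\prod_{i=1}^m\frac a{L_i+a},\qquad \omega(a)\omega(a+1)=\prod_{i=1}^m\frac{L_i!\,(a-1)!}{(L_i+a-1)!}.
\]
The average of $\sgn(y)\sgn(y-x)$ over the sign of $x$ is the indicator of $|x|<|y|$. Hence $\alpha_{2j-1,2k}=\omega(2j-1)\omega(2k)F(2j-1,2k)$, and
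\[
\frac{b_{jk}}{\omega(2j-1)\omega(2k)}=\delta_{jk}+(z-1)\big(F(2j-1,2k)-F(2j-1,2k-2)\big).
\]
Since $Z_N(1)=1$, this settles the case of even $N$.

For odd $N$ the same scaling turns the border into a column of ones. For $k\le n$, replace column $k$ by the sum of the first $k$ columns, which has entries $\mathbf 1_{j\le k}+(z-1)F(2j-1,2k)$. Then subtract row $j+1$ from row $j$, for $j=1,\dots,n$. The border becomes $(0,\dots,0,1)^T$. As $F(a,b)+F(b,a)=1$, the leading $n\times n$ block has entries $\delta_{jk}+(z-1)M(2k,2j)$, as required.

Finally, as $L_i\to\infty$, the matrix $\sqrt{L_i}X_i$ tends in law to a Gaussian matrix and $L_i\Xi_i/2$ to a $\mathrm{Gamma}(a/2)$ variable. These scalings affect neither $\cE$ nor $F$. A product with a Gaussian factor has a density, so its spectrum is almost surely simple, and $\cE$ is locally constant at matrices with simple spectrum. Both sides of the identity therefore pass to the limit.
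\end{proof}

For $m=1$, $L_1=4$ one finds $F(1,2)=\frac{24}{35}$, $F(2,3)=\frac{13}{21}$, $F(3,4)=\frac{136}{231}$ and $F(1,4)=\frac{88}{105}$. This gives $p_{3,3}=\frac{32}{105}$ and $p_{4,4}=\frac{2048}{24255}$, in agreement with \cite[Table 1]{FIK}. For Gaussian factors, the numbers $F(2j-1,2k)$ are the normalised Meijer $G$-functions studied by contour integration in \cite{Fo14,AB22}.

\subsection{Total positivity}

We need two classical facts \cite[Ch.~2 and 5]{Pi10}. If all minors of a matrix formed from consecutive rows and consecutive columns are positive, then all its minors are positive (Fekete). A square matrix with all minors positive has positive, simple eigenvalues (Gantmacher--Krein).

\begin{theorem}\label{thmTP}
For all $N$, $m$ and $L_1,\dots,L_m\in\{1,2,\dots,\infty\}$, every minor of $M_N$ is positive, and its eigenvalues satisfy $1>\lambda_1>\dots>\lambda_n>0$. Consequently the zeros of $Z_N$ are negative and simple, and
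\begin{equation}\label{bern}
\cE\stackrel d=k_0+2\sum_{j=1}^n\mathrm{Ber}(\lambda_j)
\end{equation}
with independent Bernoulli summands.
\end{theorem}

\begin{proof}
We have $M(a,b)=\int_Jf_a(y)H_b(y)\dd y$, where $H_b(y)=\Pr(Y_{b-1}\le y)-\Pr(Y_{b+1}\le y)$. Take consecutive sites $b_1<\dots<b_r$ and points $y_1<\dots<y_r$ of $J$. Put $c_l=b_1+2l-3$, $y_0=-\infty$, $y_{r+1}=+\infty$, and
\[
\Delta=\det\big[\Pr(Y_{c_l}\le y_i)\big]_{i,l=1}^{r+1}.
\]
The last row consists of ones. Subtracting from each column the next one therefore shows that $\Delta=\det[H_{b_l}(y_i)]_{i,l=1}^r$. If $c_1>0$, subtracting instead from each row the previous one gives
\[
\Delta=\int\det[f_{c_l}(x_i)]_{i,l=1}^{r+1}\prod_{i=1}^{r+1}\mathbf 1_{y_{i-1}<x_i<y_i}\dd x_i .
\]
This is positive by \eqref{fa}, because the generalised Vandermonde determinant $\det[e^{c_lx_i}]$ is positive for increasing $c_l$ and $x_i$. If $c_1=0$, the row operations turn the first column into $(1,0,\dots,0)^T$, and the same argument applies to the indices $i,l\ge2$.

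For sites $a_1<\dots<a_r$, Andr\'eief's identity now gives
\[
\det[M(a_i,b_l)]=\int_{y_1<\dots<y_r}\det[f_{a_i}(y_j)]\det[H_{b_l}(y_j)]\dd y>0 .
\]
Hence all minors are positive, and the eigenvalues are positive and simple. The row sums $F(a,N)-F(a,k_0)$ are less than $1$, so $\lambda_1<1$. Proposition~\ref{propdet} becomes $Z_N(z)=\prod_j(1-\lambda_j+\lambda_jz)$, which is \eqref{bern}.
\end{proof}

In particular,
\begin{equation}\label{meanvar}
\mu=k_0+2\tr M_N,\qquad\Var\cE=4(\tr M_N-\tr M_N^2).
\end{equation}
Any sum $S$ of independent Bernoulli variables, with mean $\nu$ and variance $s^2$, satisfies
\begin{equation}\label{lclt}
\sup_x|\Pr(S\le\nu+sx)-\Phi(x)|\le\frac Cs,\qquad
\sup_j\Big|\Pr(S=j)-\frac{e^{-(j-\nu)^2/2s^2}}{\sqrt{2\pi}\,s}\Big|\le\frac C{s^2},
\end{equation}
where $\Phi$ is the standard normal distribution function and $C$ is absolute \cite{Pi97}. So, as in \cite{Fo23}, the central and local limit theorems follow once the variance is known to diverge.

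\section{Asymptotics of the determinant}\label{s3}

\subsection{Elementary estimates}

Put $K=\log W$ and
\begin{gather*}
v(a)=K''(a)=\Var Y_a=\sum_{i=1}^m\sum_{k\ge0}\Big(\frac1{(a+2k)^2}-\frac1{(a+2k+L_i)^2}\Big),\\
V(a)=\frac1{2a}\sum_{i=1}^m\frac{L_i}{a+L_i},\qquad \bv_a=4\log\frac{W(a)W(a+1)}{W(a+\frac12)^2}.
\end{gather*}
Thus $V_N=V(N)$, and $\bv_a$ is the average of $v$ over $[a,a+1]$ against the symmetric triangular density.

The functions $v$ and $V$ are positive mixtures over $x\ge0$ of $(a+x)^{-3}$ and $(a+x)^{-2}$ respectively. So they are decreasing and convex, and
\begin{equation}\label{der}
|v'(a)|\le3v(a)/a,\qquad V''(a)\le6V(a)/a^2 .
\end{equation}
By inspection,
\begin{equation}\label{mono}
aV(a)\text{ is non-increasing},\qquad a^2V(a)\text{ is non-decreasing}.
\end{equation}
Comparing $v(a)=-2\sum_{k\ge0}V'(a+2k)$ with an integral gives $V(a)\le v(a)\le(1+4/a)V(a)$. Also $a^2V(a)\ge\frac14\sum_i\min(a,L_i)$. Hence, for $a\ge1$,
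\begin{equation}\label{comp}
\tfrac14V(a)\le V(a+1)\le\bv_a\le(1+4/a)V(a),\qquad a^2\bv_a\ge\tfrac1{16}\min(a,L).
\end{equation}

\begin{lemma}\label{lemeps}
For integers $a\ge1$ let $\varepsilon_a=\Pr(Y_a>Y'_{a+1})$, and let $\varepsilon_0=0$. Then
\begin{equation}\label{epsb}
\half e^{-\bv_a/4-\sqrt{\bv_a/2}}\le\varepsilon_a\le\half e^{-\bv_a/4},\qquad 1-M(a,a)=\varepsilon_a+\varepsilon_{a-1}\le e^{-\bv_a/4}.
\end{equation}
Moreover $\varepsilon_a\sim e^{-\bv_a/4}/\sqrt{\pi v(a+\frac12)}$ as $v(a+\frac12)\to\infty$, uniformly in all parameters.
\end{lemma}

\begin{proof}
Let $c=a+\half$ and $U=Y_c-Y_c'$. By \eqref{fa}, the density of $Y'_{a+1}-Y_a$ at $u$ is $e^{u/2-\bv_a/4}$ times that of $U$. Since $U$ is symmetric,
\[
\varepsilon_a=\half e^{-\bv_a/4}\,\E e^{-|U|/2}.
\]
Convexity of $v$ gives $\E|U|\le\sqrt{2v(c)}\le\sqrt{2\bv_a}$. Now \eqref{epsb} follows from Jensen's inequality and the monotonicity of $\bv_a$.

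By Parseval's identity,
\[
\E e^{-|U|/2}=\frac1{2\pi}\int_\R\frac{e^{-\psi(\xi)}}{\frac14+\xi^2}\dd\xi,\qquad e^{-\psi(\xi)}=\Big|\frac{W(c+\mathrm i\xi)}{W(c)}\Big|^2 .
\]
The product formula for the gamma function gives
\[
\psi(\xi)=\sum_{i=1}^m\sum_{k\ge0}\int_{(c+2k+L_i)^{-2}}^{(c+2k)^{-2}}\frac{\xi^2\dd u}{1+\xi^2u},\qquad\text{so}\qquad\frac{v(c)\xi^2}{1+\xi^2}\le\psi(\xi)\le v(c)\xi^2 .
\]
Laplace's method applied to both bounds yields $\E e^{-|U|/2}\sim2/\sqrt{\pi v(c)}$.
\end{proof}

\subsection{Returns to the highest site}

Fix an integer $a\ge1$ and let $Q=M_{a+1}$, whose highest site is $a$. Consider the chain started at $a$ which moves from $b$ to $c$ with probability $Q(b,c)$. From $b$ it \emph{exits upwards} with probability $1-F(b,a+1)$, and it exits downwards with the remaining probability. Put $g_a(p)=Q^p(a,a)$. By Cramer's rule, with empty determinants equal to $1$,
\begin{equation}\label{G}
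G_a(t):=\sum_{p\ge0}g_a(p)t^p=\frac{\det(I-tM_{a-1})}{\det(I-tM_{a+1})}=\exp\sum_{p\ge1}\tau_a(p)\frac{t^p}p,\qquad|t|\le1 .
\end{equation}
Here $\tau_a(p)=\tr M_{a+1}^p-\tr M_{a-1}^p$ is the total weight of the closed paths of length $p$ with maximum $a$. In particular $0\le\tau_a(p)\le p\,g_a(p)\le p$. With $\gamma_a=\log G_a(1)$, telescoping gives
\begin{equation}\label{tele}
\tr M_N^p=\sum_{a\in A_N}\tau_a(p),\qquad-\log p_{N,k_0}=\sum_{a\in A_N}\gamma_a .
\end{equation}

The difficulty with $\gamma_a$ is that it involves arbitrarily long paths. Total positivity bounds their contribution in terms of a fixed number of steps. Let $d_a(p)$ be the probability of an upward exit at step $p+1$, and let $\pi_a(R)$ be the probability of no exit during the first $R$ steps.

\begin{lemma}\label{lemtail}
For all values of the parameters and all $R\ge1$,
\begin{equation}\label{tail}
\sum_{p\ge R}g_a(p)\le\frac{g_a(1)}{d_a(1)}\,\pi_a(R).
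\end{equation}
Furthermore,
\begin{equation}\label{gamb}
\bv_a/4\le\gamma_a\le\bv_a/4+\sqrt{\bv_a/2}+\log2 .
\end{equation}
\end{lemma}

\begin{proof}
Positivity of the $2\times2$ minors gives $Q(c,b)Q(a,a)\ge Q(c,a)Q(a,b)$ for $b,c\le a$. Multiply by $Q^{p-1}(a,c)(1-F(b,a+1))$ and sum over $b$ and $c$. The result is $d_a(p)g_a(1)\ge g_a(p)d_a(1)$. Since $\sum_{p\ge R}d_a(p)\le\pi_a(R)$, this proves \eqref{tail}.

Next, $1/G_a(1)$ is the probability that the chain never returns to $a$. It lies between $\varepsilon_a$ and $1-M(a,a)$, so \eqref{gamb} follows from \eqref{epsb}.
\end{proof}

\subsection{Local limits}

Near its starting point the chain resembles a symmetric random walk. For $v>0$ let $q_v$ be the law of the integer nearest to a $\mathcal N(0,1/(2v))$ variable; it appears in the variance formula of \cite{AB22}. Put
\[
\sigma_v(\theta)=\sum_{d\in\mathbb Z}q_v(d)e^{\mathrm id\theta},\qquad s_v(p)=q_v^{*p}(0)=\frac1{2\pi}\int_{-\pi}^\pi\sigma_v(\theta)^p\dd\theta .
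\]
The symmetric Toeplitz matrix $[q_v(k-j)]$ is \eqref{M} for the family $Y_a\sim\mathcal N(va,v)$, which has the form \eqref{fa}. The proof of Theorem~\ref{thmTP} shows that its finite sections are positive definite, so $0\le\sigma_v\le1$. The function $v\mapsto s_v(p)$ is continuous and positive, and
\begin{equation}\label{sv}
s_v(1)=\erf(\sqrt v/2),\qquad s_v(p)\sim\sqrt{\frac v{\pi p}}\quad(v\to0),\qquad s_v(p)\to1\quad(v\to\infty).
\end{equation}
The middle relation is a Riemann sum approximation to a convolution of Gaussians.

For finite $L$ we also need the law of $\log(T'/T)$, where $T\sim\mathrm{Gamma}(L/2)$. Its density and characteristic function are
\begin{equation}\label{qL}
\frac{(2\cosh(x/2))^{-L}}{B(L/2,L/2)}\qquad\text{and}\qquad\phi_L(\xi)=\Big|\frac{\Gamma(L/2+\mathrm i\xi)}{\Gamma(L/2)}\Big|^2 .
\end{equation}
The use of random walks and cyclic shifts to evaluate determinants, as in the next proof, goes back to Kac \cite{Ka54}. It was developed for Pfaffian point processes in \cite{FTZ22}.

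\begin{proposition}\label{proploc}
Let $a,m,L_1,\dots,L_m$ vary along a sequence, and fix $p\ge1$.
\begin{enumerate}
\item[(i)] If $a^2\bv_a\to\infty$, then $\tau_a(p)\sim s_{\bv_a}(p)$. If also $\bv_a\to0$, then $\gamma_a\sim\zeta(\frac32)s_{\bv_a}(1)$.
\item[(ii)] If $L<\infty$ is fixed and $a\to\infty$, then
\[
\tau_a(p)\sim\frac1{\pi a}\int_\R\phi_L^p\dd\xi,\qquad\gamma_a\sim-\frac1{\pi a}\int_\R\log(1-\phi_L)\dd\xi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) we may pass to a subsequence on which $\bv_a\to v_*\in[0,\infty]$. If $v_*=\infty$, then $M(a,a)\to1$ by \eqref{epsb}. So each $g_a(p)\to1$, and $\tau_a(p)\to1$ by \eqref{G}. Assume from now on that $v_*<\infty$. Then $a\to\infty$, and $v(a)\sim\bv_a$ by \eqref{der}.

\emph{Step 1: limits of $Y_c$.} In case (i) put $\eta=\sqrt{v(a)}$ and $x(c)=(c-a)\eta$. Since $a\eta\to\infty$, \eqref{der} shows that $K''(a+u/\eta)/\eta^2\to1$ locally uniformly in $u$. If $x(c)\to y$, then \eqref{W} gives
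\[
\log\E e^{s(Y_c-K'(a))/\eta}\to sy+s^2/2 .
\]
So $(Y_c-K'(a))/\eta$ converges, in law and with all moments, to $U_y\sim\mathcal N(y,1)$.

In case (ii) put $\eta=1/a$ and $x(c)=\log(c/a)$. If $x(c)\to y$, then $W(c+sa)/W(c)\to(1+se^{-y})^{-L/2}$ for $s>-e^y$. So $Y_c/\eta$ converges in the same sense to $U_y=-e^{-y}T$.

In both cases, when $x(b)\to x$ and $x(c)\to y$,
\begin{equation}\label{Flim}
F(b,c)\to\Pr(U_x<U_y')=\int_{-\infty}^{y-x}q(u)\dd u .
\end{equation}
Here $q$ is the $\mathcal N(0,2)$ density in case (i), and the density in \eqref{qL} in case (ii).

\emph{Step 2: the case $0<v_*<\infty$.} By \eqref{Flim}, any fixed number of steps of the chain, measured in units of $2$, converges in law to the walk with step law $q_{v_*}$, killed when it becomes positive. So each $g_a(p)$ converges to the corresponding quantity for this walk. By \eqref{G}, $\tau_a(p)$ is a universal polynomial in $g_a(1),\dots,g_a(p)$. The same relation holds for the walk, by monotone convergence from finite sections. Thus $\tau_a(p)$ tends to the weight of the closed walks of length $p$ with maximum $0$. Translating each of these so that it starts at $0$, we see that this weight is $s_{v_*}(p)$.

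\emph{Step 3: the case $v_*=0$, and case (ii).} Now $\eta\to0$, and in the coordinate $x$ the sites become dense in $(-\infty,0]$. Let $(S_p)$ be the walk with step density $q$ and $S_0=0$. By \eqref{Flim} and induction on $p$, the measure $Q^p(a,\cdot)$ converges weakly, in the coordinate $x$, to the law of $S_p$ restricted to the event $S_1,\dots,S_p\le0$. In particular,
\begin{equation}\label{dpi}
d_a(1)\to\Pr(S_1\le0<S_2)>0,\qquad\pi_a(R)\to\Pr(S_1,\dots,S_R\le0).
\end{equation}

Differentiating \eqref{fa} in the parameter gives
\[
M(b,a)=\int_{a-1}^{a+1}\partial_cF(b,c)\dd c,\qquad\partial_cF(b,c)=\Cov(Y_c',\mathbf 1_{Y_b<Y_c'}).
\]
The covariance is at most $\sqrt{v(c)}=O(\eta)$, so $\sup_bM(b,a)=O(\eta)$. If $x(b)\to x$, Step 1 shows that
\[
\frac{M(b,a)}{2\eta}\to\Cov(U_0',\mathbf 1_{U_x<U_0'})=\partial_y\Pr(U_x<U_y')\big|_{y=0}=q(x).
\]
The first equality holds because $U_y$ is an exponential family with natural parameter $y$ in case (i), and $e^y$ in case (ii). Since $g_a(p)=\sum_bQ^{p-1}(a,b)M(b,a)$, we obtain
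\[
\frac{g_a(p)}{2\eta}\to\E\big[q(S_{p-1});\,S_1,\dots,S_{p-1}\le0\big]=\frac{q^{*p}(0)}p .
\]
For the last equality, integrate $q(u_1)\cdots q(u_p)$ over the hyperplane $\sum u_j=0$. For almost every point, exactly one cyclic shift has all its partial sums non-positive.

By \eqref{G}, $\tau_a(p)=p\,g_a(p)+O(\eta^2)\sim2\eta\,q^{*p}(0)$. A non-degenerate symmetric walk almost surely becomes positive, so \eqref{tail} and \eqref{dpi} give
\[
\lim_{R\to\infty}\limsup\ \eta^{-1}\sum_{p\ge R}g_a(p)=0 .
\]
Therefore $\gamma_a\sim G_a(1)-1\sim2\eta\sum_{p\ge1}q^{*p}(0)/p$. It remains to insert $2q^{*p}(0)=(\pi p)^{-1/2}$ in case (i), and $2q^{*p}(0)=\pi^{-1}\int\phi_L^p$ in case (ii).
\end{proof}

\subsection{The spectrum of $M_N$}

From now on $N\to\infty$, and $m,L_1,\dots,L_m$ are arbitrary functions of $N$. The case ``$L\to\infty$'' includes $L=\infty$, while ``$L$ fixed'' means fixed and finite. Every sequence of parameters has a subsequence of one of these two types.

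\begin{theorem}\label{thmSz}
We have $\mu\to\infty$. If $h(\lambda)/\lambda$ extends continuously to $[0,1]$, then
\[
\sum_{j=1}^nh(\lambda_j)=o(\mu)+
\begin{cases}
\displaystyle\sum_{a\in A_N}\frac1{2\pi}\int_{-\pi}^{\pi}h(\sigma_{\bv_a}(\theta))\dd\theta,&L\to\infty,\\[3ex]
\displaystyle\frac{\log N}{2\pi}\int_\R h(\phi_L(\xi))\dd\xi,&L\text{ fixed}.
\end{cases}
\]
\end{theorem}

\begin{proof}
By polynomial approximation of $h(\lambda)/\lambda$ and \eqref{meanvar}, it suffices to take $h(\lambda)=\lambda^p$. For fixed $L$, sum Proposition~\ref{proploc}(ii) over $A_N$.

Let $L\to\infty$. Given $\delta>0$, Proposition~\ref{proploc}(i) provides an $R$ such that $|\tau_a(p)/s_{\bv_a}(p)-1|<\delta$ whenever $a^2\bv_a\ge R$, whatever the other parameters. For large $N$, \eqref{comp} shows that
\begin{equation}\label{irreg}
a^2\bv_a<R\quad\Longrightarrow\quad a<16R\ \text{ and }\ \bv_a<R .
\end{equation}
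These exceptional sites contribute $O(1)$ to both $\sum\tau_a(p)$ and $\sum s_{\bv_a}(p)$. The latter sum diverges, by \eqref{sv} and the bound $\bv_a\ge1/(16a^2)$. Hence $\tr M_N^p\sim\sum_{a\in A_N}s_{\bv_a}(p)$.
\end{proof}

The next lemma shows when the sites with $\bv_a$ not small can be neglected.

\begin{lemma}\label{lemfew}
Let $L\to\infty$ and fix $\kappa\in(0,1)$. Let $a_\kappa$ be the largest $a\in A_N$ with $\bv_a>\kappa$, or $0$ if there is none. Then $a_\kappa=o(\mu+\sum_{a\in A_N}\bv_a)$. If $V_N\to0$, then $a_\kappa=o(\mu)$, and for $h$ as above
\begin{equation}\label{gauss}
\frac1\mu\sum_{j=1}^nh(\lambda_j)\to\frac1{2\sqrt\pi}\int_\R h(e^{-\xi^2})\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu\to\infty$, in proving the bounds on $a_\kappa$ we may assume that $a_\kappa\to\infty$. By \eqref{comp} we have $V(a_\kappa)>\kappa/5$. Hence \eqref{mono} gives
\[
4\bv_a\ge V(a)\ge\frac\kappa5\min\Big(\frac{a_\kappa}a,\frac{a_\kappa^2}{a^2}\Big).
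\]
Summing over $a\le a_\kappa$ yields $\sum\bv_a\ge c\,a_\kappa\log a_\kappa$, with $c=c(\kappa)>0$. If $V_N\to0$, the same bound at $a=N$ forces $N/a_\kappa\to\infty$. Summing $s_{\bv_a}(1)$ over $a>a_\kappa$ then yields $\mu\ge c\,a_\kappa\log(N/a_\kappa)$. Since $\kappa$ is arbitrary, Theorem~\ref{thmSz} and \eqref{sv} give $\tr M_N^p/\tr M_N\to p^{-1/2}$. This is \eqref{gauss} for $h(\lambda)=\lambda^p$, and the general case follows by approximation.
\end{proof}

\section{The number of real eigenvalues}\label{s4}

\subsection{Average and variance}

\begin{theorem}\label{thmvar}
If $L$ is fixed, then
\begin{equation}\label{varL}
\mu\sim\frac{\log N}{B(L/2,1/2)},\qquad\frac{\Var\cE}\mu\to2-\frac{2B(L,1/2)}{B(L/2,1/2)} .
\end{equation}
If $L\to\infty$, then
\begin{equation}\label{varinf}
\mu\sim2\sum_{a\in A_N}\erf(\sqrt{\bv_a}/2),\qquad\Var\cE=4\sum_{a\in A_N}\big(s_{\bv_a}(1)-s_{\bv_a}(2)\big)+o(\mu).
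\end{equation}
The ratio $\Var\cE/\mu$ tends to $2-\sqrt2$ if and only if $L\to\infty$ and $V_N\to0$. If $V_N$ is bounded, then $\Var\cE\to\infty$.
\end{theorem}

\begin{proof}
Both displays follow from \eqref{meanvar} and Theorem~\ref{thmSz}. For \eqref{varL} we use that the density $q$ in \eqref{qL} has $q(0)=1/(2B(L/2,1/2))$ and $\int q^2=B(L,1/2)/(2B(L/2,1/2)^2)$.

If $L\to\infty$ and $V_N\to0$, the ratio tends to $2-\sqrt2$ by \eqref{gauss}. Otherwise there is a subsequence on which either $L$ is fixed, or $L\to\infty$ and $V_N\ge c>0$. In the first case the limit in \eqref{varL} exceeds $2-\sqrt2$, because
\[
\frac{\mathrm d}{\mathrm dx}\log\big(\sqrt x\,B(x,\half)\big)=\int_0^\infty e^{-xt}\Big(\frac12-\frac1{1+e^{-t/2}}\Big)\dd t<0 .
\]
In the second case $\bv_a\ge c$ for all $a\in A_N$. We claim that
\begin{equation}\label{strict}
s_v(2)>s_v(1)/\sqrt2\qquad\text{for all }v>0 .
\end{equation}
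Given this, continuity and \eqref{sv} show that $\inf_{v\ge c}s_v(2)/s_v(1)>1/\sqrt2$. Hence $\limsup\Var\cE/\mu<2-\sqrt2$ along the subsequence.

To prove \eqref{strict}, let $Z,Z'$ be independent $\mathcal N(0,1/(2v))$ variables. Then $s_v(2)$ is the probability that they have the same nearest integer. This is the event $\sqrt2|A|<1-2D$, where $A=(Z-Z')/\sqrt2$ and $D=\mathrm{dist}((Z+Z')/2,\mathbb Z)$ are independent. By Jacobi's triple product, the density of $D$ decreases on $[0,\half]$, so $2D$ is stochastically smaller than a uniform variable on $[0,1]$. As $A$ has the law of $Z$,
\[
s_v(2)-\frac{s_v(1)}{\sqrt2}\ge\E\,r(|A|),\qquad r(y)=(1-\sqrt2y)_+-\frac{\mathbf 1_{y<1/2}}{\sqrt2}.
\]
One checks that $\int_0^\infty r=\int_0^\infty y^2r=0$. Also $r$ has the sign pattern $+,-,+$, with changes at $(\sqrt2-1)/2$ and $1/2$. Subtract from $e^{-vy^2}$ the affine function of $y^2$ that agrees with it at these two points. By strict convexity, the difference has the same sign pattern as $r$. Thus $\int_0^\infty r(y)e^{-vy^2}\dd y>0$, which proves \eqref{strict}.

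For the last assertion it remains to treat subsequences with $V_N\to c\in(0,\infty)$. Then $L\to\infty$, and $\bv_a\in[V_N,20V_N]$ for $N/2\le a<N$. Since $s_v(2)=\sum_dq_v(d)^2<q_v(0)=s_v(1)$ for every $v$, \eqref{varinf} shows that $\Var\cE$ is of order $N$.
\end{proof}

For fixed $m$ and equal finite truncations $L_1\to\infty$, at any rate, \eqref{varinf} reads
\begin{equation}\label{LMS}
\mu\sim\sqrt{2mL_1/\pi}\ \mathrm{artanh}\sqrt{N/(N+L_1)} .
\end{equation}
For $L_1$ proportional to $N$ this was proved, with an $O(1)$ error, in \cite{LMS22}. That paper also contains the mean in \eqref{varL} for equal $L_i$. For Gaussian factors with $m$ proportional to $N$, \eqref{varinf} recovers the formulae of \cite{AB22}.

\subsection{Probability that all eigenvalues are real}

Let $\cC=(N-\cE)/2$ be the number of complex conjugate pairs. Put $\beta_N=-NV'(N)/V_N$, which lies in $[1,2]$ by \eqref{mono}.

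\begin{theorem}\label{thmPoi}
For all values of the parameters, $\E\,\cC=\sum_{a=1}^{N-1}\varepsilon_a$ and
\begin{equation}\label{TV}
d_{\mathrm{TV}}\big(\cC,\mathrm{Poisson}(\E\,\cC)\big)\le2e^{-V_N/4},\qquad1-2e^{-V_N/4}\le\frac{\Var\cE}{4\,\E\,\cC}\le1 .
\end{equation}
If $V_N\to\infty$ and $V_N=o(N)$, then
\begin{equation}\label{EC}
\E\,\cC\sim\frac{4Ne^{-V_N/4}}{\sqrt\pi\,\beta_NV_N^{3/2}} .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{bern}, $\cC$ is a Bernoulli sum with parameters $1-\lambda_j$. Its mean is $\tr(I-M_N)$, which is evaluated by \eqref{epsb}. The absolute row sums of $I-M_N$ are at most $2\max_a(1-M(a,a))$. As $\bv_a\ge V_N$ on $A_N$, it follows that $1-\lambda_j\le2e^{-V_N/4}$. This gives the variance bound. It also gives the first bound, because a Bernoulli sum with parameters $p_j$ is within total variation distance $\sum p_j^2/\sum p_j$ of the Poisson law with the same mean \cite{BH84}.

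For \eqref{EC} write $a=N-1-j$. By \eqref{comp} and the convexity of $V$, for all $0\le j\le N-2$,
\[
\bv_a\ge V_N+j\beta_NV_N/N,\qquad v(a+\half)\ge V_N .
\]
Fix $R$ and let $j\le RN/V_N$. By \eqref{der} and \eqref{comp}, the first inequality is then an equality up to an additive $o(1)$, and the second up to a factor $1+o(1)$. Apply Lemma~\ref{lemeps} and let $R\to\infty$ after $N\to\infty$. We obtain
\[
\E\,\cC\sim\frac{e^{-V_N/4}}{\sqrt{\pi V_N}}\sum_{j\ge0}e^{-j\beta_NV_N/(4N)},
\]
which is \eqref{EC}.
\end{proof}

For Gaussian factors $V_N=m/(2N)$ and $\beta_N=1$. Thus
\[
m=N\big(8\log N-12\log\log N+x+o(1)\big)\quad\Longrightarrow\quad p_{N,N}\to\exp\Big(-\frac{e^{-x/8}}{2\sqrt\pi}\Big).
\]
When every $L_i=1$, the corresponding threshold is $m\sim8N^2\log N$.

\subsection{The central limit theorem}

Recall that $\Theta_N=Ne^{-V_N/4}(1+V_N)^{-3/2}$.

\begin{theorem}\label{thmCLT}
Let $N\to\infty$, with $m,L_1,\dots,L_m$ depending arbitrarily on $N$.
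\begin{enumerate}
\item[(i)] $(\cE-\mu)/\sqrt{\Var\cE}$ tends in law to $\mathcal N(0,1)$ if and only if $\Theta_N\to\infty$. In that case $\Var\cE\to\infty$ and, uniformly in $k\equiv N\bmod2$,
\[
p_{N,k}=\sqrt{\frac2{\pi\Var\cE}}\,\exp\Big(-\frac{(k-\mu)^2}{2\Var\cE}\Big)+O\Big(\frac1{\Var\cE}\Big).
\]
\item[(ii)] $p_{N,N}\to1$ if and only if $\Theta_N\to0$.
\item[(iii)] The limit law \eqref{conj} holds if and only if $L\to\infty$ and $V_N\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare $\Theta_N$, $\Var\cE$ and $\E\,\cC$ along subsequences. If $V_N$ is bounded, all three diverge, by Theorem~\ref{thmvar} and \eqref{TV}. If $V_N\to\infty$ with $V_N\le5\log N$, all three have the same order, by Theorem~\ref{thmPoi}. If $V_N>5\log N$, all three tend to zero, since $\E\,\cC\le Ne^{-V_N/4}$.

If the variance diverges, both limit theorems in (i) follow from \eqref{lclt}. If it is bounded along a subsequence, then by Chebyshev's inequality $\cE$ has an atom of mass bounded below. This excludes a normal limit, and (i) is proved. Part (ii) follows from $1-\E\,\cC\le\prod_j\lambda_j\le e^{-\E\,\cC}$.

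For (iii), note that $\Var\cE/\mu\in[0,2]$. On a subsequence where this ratio tends to $c$, the left side of \eqref{conj} tends to $\mathcal N(0,c/(2-\sqrt2))$. This follows from \eqref{lclt} and $\mu\to\infty$ if $c>0$, and is trivial if $c=0$. Now apply Theorem~\ref{thmvar}.
\end{proof}

In the setting of \cite{FIK}, where the $L_i$ are equal and proportional to $N$, we conclude that \eqref{conj} holds precisely when $m=o(N)$.

\subsection{Probability of no real eigenvalues}

For odd $N$ the next result concerns the probability of exactly one real eigenvalue.

\begin{theorem}\label{thmhole}
If $L$ is fixed, then
\begin{equation}\label{holeL}
\frac{\log p_{N,k_0}}{\log N}\to\frac1{2\pi}\int_\R\log\Big(1-\Big|\frac{\Gamma(L/2+\mathrm i\xi)}{\Gamma(L/2)}\Big|^2\Big)\dd\xi .
\end{equation}
If $L\to\infty$, then
\begin{equation}\label{holeinf}
-\log p_{N,k_0}\sim\frac{\zeta(3/2)}2\,\mu+\frac14\sum_{a\in A_N}\bv_a ,
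\end{equation}
and the last sum is $o(\mu)$ when $m$ is bounded.
\end{theorem}

\begin{proof}
Formula \eqref{holeL} follows from \eqref{tele} and Proposition~\ref{proploc}(ii).

Let $L\to\infty$ and put $\tilde\gamma_a=\zeta(\frac32)s_{\bv_a}(1)+\bv_a/4$. By \eqref{varinf}, $\sum_{a\in A_N}\tilde\gamma_a$ is asymptotic to the right side of \eqref{holeinf}. Given $\delta>0$, there are $\kappa<1<R$ such that $|\gamma_a/\tilde\gamma_a-1|<\delta$ in each of two situations:
\begin{itemize}
\item $\bv_a\le\kappa$ and $a^2\bv_a\ge R$, by Proposition~\ref{proploc}(i);
\item $\bv_a\ge R$, by \eqref{gamb}.
\end{itemize}
By \eqref{irreg}, at most $a_\kappa+16R$ sites remain. They have $\bv_a<R$, so $\gamma_a$ and $\tilde\gamma_a$ are bounded there in terms of $R$, by \eqref{gamb}. Lemma~\ref{lemfew} shows that these sites are negligible, and \eqref{holeinf} follows from \eqref{tele}.

If $m$ is bounded, then $\bv_a\le5m/(2a)$. Hence $\bv_a$ is bounded and $\bv_a/s_{\bv_a}(1)\to0$ uniformly as $a\to\infty$, which gives the last claim.
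\end{proof}

Combined with \eqref{LMS}, this confirms the order $\sqrt N$ suggested in \cite[\S4.3]{FIK} when $L_1$ is proportional to $N$, and supplies the constant for every fixed $m$. For $L=1$ we have $\phi_1(\xi)=1/\cosh\pi\xi$, and \eqref{holeL} is the exponent $-3/8$ of \cite{PS18,GP19}. To our recollection, the case $m=1$ of \eqref{holeL} is among the conjectures that close \cite{GP19}.

For Gaussian factors $\bv_a=m/(2a)+O(m/a^2)$, so the second term of \eqref{holeinf} is asymptotic to $(m\log N)/16$. If $m=o(N)$, then \eqref{varinf} gives $\mu\sim\sqrt{2mN/\pi}$. If $m/N$ is bounded below, then $\mu$ and $\sqrt{mN}$ are both $o(m\log N)$. This proves \eqref{ginhole}. For $m=2$ the constant is $\zeta(\frac32)/\sqrt\pi\approx1.474$, which matches the numerical estimate in \cite[Eq.~(3.26)]{FI16}. Note that the two terms exchange dominance when $m$ is of order $N/\log^2N$, inside the range where \eqref{conj} holds.

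\subsection{Probability of $k$ real eigenvalues}

We finish with deviations of the order of the mean. For a single Gaussian matrix, and its elliptic deformation, these were studied in \cite{BJLS25}.

\begin{corollary}
Suppose either that $L$ is fixed and $\phi=\phi_L$, or that $L\to\infty$, $V_N\to0$ and $\phi(\xi)=e^{-\xi^2}$. Put
\[
\Psi(z)=\frac{\int_\R\log(1+(z-1)\phi(\xi))\dd\xi}{2\int_\R\phi(\xi)\dd\xi}.
\]
If $k\equiv N\bmod2$ and $k/\mu\to x\in(0,\infty)$, then
\[
\frac1\mu\log p_{N,k}\to\inf_{z>0}\Big(\Psi(z)-\frac x2\log z\Big).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thmSz} and \eqref{gauss}, the increasing functions $\mu^{-1}\log Z_N(z)$ and $\mu^{-1}zZ_N'(z)/Z_N(z)$ converge on $(0,\infty)$ to $\Psi(z)$ and $z\Psi'(z)$. The latter is continuous and increases strictly from $0$ to $\infty$. The infimum is therefore attained at the solution $z_*$ of $z\Psi'(z)=x/2$.

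Let $j=(k-k_0)/2$. For large $N$ there are $z_N\to z_*$ with $z_NZ_N'(z_N)/Z_N(z_N)=j$. The tilted law $i\mapsto p_{N,k_0+2i}\,z_N^i/Z_N(z_N)$ is that of a Bernoulli sum with mean $j$. Its variance is comparable to $\Var\cE$, and hence to $\mu$. By \eqref{lclt} its mass at $j$ is of order $\mu^{-1/2}$. Thus $\log p_{N,k}=\log Z_N(z_N)-j\log z_N+O(\log\mu)$, and the result follows.
\end{proof}

Our large deviation results are of leading order only. We have not obtained lower order terms in \eqref{holeL} or \eqref{holeinf}, and the method does not reach $p_{N,k}$ when $k/\mu\to\infty$.

\end{document}
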